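\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem*{con}{Conventions}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PD}{\operatorname{PD}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\lcm}{\operatorname{lcm}}
\newcommand{\lsp}{\operatorname{span}}

\begin{document}

\title[Critical states for Baumslag-Solitar semigroups]{Critical equilibrium states on the Toeplitz algebras of generalised Baumslag-Solitar semigroups}
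\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Clark, an Huef and Raeburn have computed the KMS states on the Toeplitz algebra of a Baumslag-Solitar semigroup above the critical inverse temperature, and have decided when the critical state is unique. We classify the critical states in every case, allowing any finite number of relations $a_jb^{c_j}=b^{d_j}a_j$ and arbitrary positive energies for the generators $a_j$. The answer is governed by the signs of finitely many drifts, indexed by primes. Either there is a single critical state, or the critical states are parametrised by the measures on the circle which are invariant under an explicit semigroup of integers. We also compute the flow of weights of every critical state. For the classical semigroups, the critical simplex can be the Poulsen simplex, and its extreme points can generate a continuum of non-isomorphic factors of type III$_0$.
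\end{abstract}

\maketitle

\section{Introduction}

Clark, an Huef and Raeburn \cite{CaHR} have studied the equilibrium states on the Toeplitz algebra of the Baumslag-Solitar semigroup with relation $ab^c=b^da$, for the dynamics which fixes the generator $T_b$ and rotates $T_a$. Their main theorem \cite[Theorem~6.1]{CaHR} says that for $\beta>\ln d$ every KMS$_\beta$ state is built from a probability measure on the circle, and that this measure is unique provided $d$ does not divide $c$. With the same proviso they found exactly one state at the critical inverse temperature $\ln d$. When $d$ divides $c$ they showed that there are several critical states, but did not classify them.

The supercritical part of this picture is now understood in great generality. Afsar, Brownlowe, Larsen and Stammeier removed the proviso for $\beta>\ln d$ \cite[Theorem~4.3 and Proposition~5.10]{ABLS}, and their parametrisation was extended to larger classes of right LCM monoids in \cite{BLRS,NS}. Less is known about the critical states. They correspond to the traces which solve a fixed-point problem (see \cite{LN} and \cite[Theorem~3.6]{BLRS}). Neshveyev and Stammeier \cite{NS}, building on \cite{Nes}, have given a necessary and sufficient condition for there to be only one. They single out the case where the partition function diverges and uniqueness fails as the problem that remains \cite[\S1]{NS}. We solve that problem for the Baumslag-Solitar semigroups of \cite{CaHR} and for their generalisations with several relations.

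Fix positive integers $c_j,d_j$ and positive real numbers $\ell_j$ for $1\leq j\leq n$. Let $P$ be the monoid generated by $a_1,\dots,a_n$ and $b$ in the group with relations $a_jb^{c_j}=b^{d_j}a_j$; the $C^*$-algebras of such monoids have been studied in \cite{CL,VY}. The Toeplitz algebra $C^*(P)$ has a dynamics $\alpha$ such that $\alpha_s(T_b)=T_b$ and $\alpha_s(T_{a_j})=e^{is\ell_j}T_{a_j}$. The critical inverse temperature $\beta_c$ is the one for which the numbers $p_j:=d_je^{-\beta_c\ell_j}$ add up to $1$. The system of \cite{CaHR} has $n=1$ and $\ell_1=1$.

Our main result is Theorem~\ref{main}. To each prime $q$ which occurs in one of the reduced fractions $c_j/d_j$ we attach the \emph{drift}
\[
\delta_q:=\sum_{j=1}^np_j\ord_q(c_j/d_j).
\]
If one of these drifts is zero or negative, then there is a unique KMS$_{\beta_c}$ state. Otherwise, an explicit formula identifies the KMS$_{\beta_c}$ simplex with the simplex of probability measures on $\T$ which are invariant under $z\mapsto z^m$ for every integer $m$ in the multiplicative group generated by the $c_j/d_j$. Our second result, Theorem~\ref{flow}, computes the flow of weights of each critical state.

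For the system of \cite{CaHR} with $c=md$ and $m,d\geq 2$, it follows that the critical simplex is the Poulsen simplex. The extremal states have type III$_{d^{-k}}$ when they come from periodic orbits of length $k$, and type III$_0$ otherwise. The state constructed in \cite[Proposition~7.1]{CaHR} is one of those of type III$_0$, and its factor determines $c$ and $d$. With two or more relations, the critical simplex can jump from a point to the Poulsen simplex as the energies $\ell_j$ vary. We also obtain a faithful self-similar action of $\Z$ whose fixed-point sets have empty interior and positive measure; whether a faithful self-similar action can behave in this way was left open in \cite[\S1]{BLRS}.

After some background in \S\ref{back}, we pass in \S\ref{sect:stems} to a quotient of $C^*(P)$ which carries all the KMS states. This quotient has a version in which $\langle b\rangle\cong\Z$ is replaced by $\Z^r$ and the fractions $c_j/d_j$ by rational matrices, and we work in that generality. In \S\ref{sect:char} and \S\ref{sect:large} we reduce the KMS condition to a statement about positive-definite functions. These three sections adapt known arguments from \cite{CaHR,LN,LRRW}, and we include proofs to keep the paper self-contained.

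The new results are in \S\ref{sect:crit} and \S\ref{sect:types}. In \S\ref{sect:crit} we view a critical state as a harmonic function for a random walk on $\Q^r$ which is killed when a divisibility condition fails. We show that the killing can be removed without losing positive-definiteness, and then apply the Choquet-Deny theorem. In \S\ref{sect:types} we find the flows of weights. Izumi \cite{I} has described such flows for gauge actions on Cuntz-Pimsner algebras using boundary theory, and showed that type III$_0$ occurs in that setting. Our computation is in the same spirit, but it is direct and does not need the dynamics to be periodic.

\section{Background}\label{back}

\subsection{Generalised Baumslag-Solitar semigroups}
Let
\[
G:=\langle a_1,\dots,a_n,b: a_jb^{c_j}=b^{d_j}a_j\text{ for }1\leq j\leq n\rangle,
\]
and let $P$ be the submonoid generated by $a_1,\dots,a_n$ and $b$. By the normal form theorem for HNN extensions with several stable letters \cite[\S I.5.2]{Se}, every element of $P$ can be written in exactly one way as $\sigma b^t$, where $t\in\N$ and $\sigma$ is a word in the alphabet $\{b^\varepsilon a_j:1\leq j\leq n,\ 0\leq\varepsilon<d_j\}$. As in \cite{CaHR}, we call $\sigma$ the \emph{stem}.

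Every nonempty intersection $yP\cap zP$ has the form $y'P$ (see Lemma~\ref{lcm}). We write $C^*(P)$ for the universal $C^*$-algebra generated by a unital representation $T$ of $P$ by isometries such that
\begin{equation}\label{Nica}
T_yT_y^*T_zT_z^*=\begin{cases}T_{y'}T_{y'}^*&\text{if $yP\cap zP=y'P$}\\0&\text{if $yP\cap zP=\emptyset$.}\end{cases}
\end{equation}
For $n=1$ this is the algebra $C^*(G,P)$ of \cite{CaHR}. The homomorphism $\ell:G\to\R$ with $\ell(a_j)=\ell_j$ and $\ell(b)=0$ gives the dynamics $\alpha_s(T_y)=e^{is\ell(y)}T_y$.

\subsection{KMS states and flows of weights}\label{backflow}
An $\alpha$-invariant state $\psi$ is a KMS$_\beta$ state if $\psi(YZ)=\psi(Z\alpha_{i\beta}(Y))$ for all $Y,Z$ in a dense invariant $*$-subalgebra of analytic elements. Suppose that $\beta\neq0$, and let $M$ be the von Neumann algebra generated by the GNS representation of $\psi$. Then $\psi$ extends to a faithful normal state of $M$ whose modular group extends $s\mapsto\alpha_{-\beta s}$, and $\psi$ is an extremal KMS$_\beta$ state exactly when $M$ is a factor \cite[\S5.3]{BR}.

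The crossed product $\widetilde M$ by the modular group is generated by $M$ and unitaries $\lambda_s$ with $\lambda_sY\lambda_s^*=\alpha_{-\beta s}(Y)$. The dual action $\theta$ fixes $M$ and satisfies $\theta_u(\lambda_s)=e^{-isu}\lambda_s$. Its restriction to the centre of $\widetilde M$ is the \emph{flow of weights}, which is an isomorphism invariant of $M$. A factor has type III$_1$ if this flow is trivial, type III$_\lambda$ with $0<\lambda<1$ if it has least period $-\ln\lambda$, and type III$_0$ if it is not concentrated on a single orbit (see \cite{CT} and \cite[Chapter~XII]{Ta}).

\subsection{Positive-definite functions and random walks}
For a countable abelian group $H$, we write $\PD(H)$ for the set of positive-definite functions $f$ on $H$ with $f(0)=1$, and give it the topology of pointwise convergence. The formula $\hat\mu(v)=\int\chi(v)\,d\mu(\chi)$ gives an affine homeomorphism of the probability measures on $\widehat H$ onto $\PD(H)$. The set $\PD(H)$ is closed under products. Extending a positive-definite function from a subgroup by zero preserves positive-definiteness, and in particular indicator functions of subgroups are positive definite.

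We use two classical facts about random walks.
\begin{enumerate}
\item[(RW1)] (Choquet-Deny \cite{CD}.) Suppose that $p_j>0$ and $\sum_jp_j=1$, and let $e_1,\dots,e_n$ be the usual basis of $\Z^n$. Every bounded function $\varphi$ on $\Z^n$ satisfying $\varphi(k)=\sum_jp_j\varphi(k+e_j)$ for all $k$ is constant.
\item[(RW2)] (See \cite[\S XII.2]{F}.) Consider independent, identically distributed, bounded real random variables which have mean $\delta$ and are not almost surely zero. Almost surely, their partial sums tend to $+\infty$ if $\delta>0$, and are unbounded below if $\delta\leq0$.
\end{enumerate}

\begin{con}
The set $\N$ contains $0$, and $\ord_q$ is the $q$-adic valuation. The invariance in our definition of KMS state is automatic unless $\beta=0$. It matters only when $n=d_1=1$, for then $\beta_c=0$.
\end{con}

\section{Stems and a quotient of the Toeplitz algebra}\label{sect:stems}

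From now on we fix $r\geq1$, matrices $R_1,\dots,R_n\in GL_r(\Q)$, and subgroups $D_j$ of finite index $d_j$ in $\Z^r$ such that $R_jD_j\subset\Z^r$. In the \emph{Baumslag-Solitar case} we have $r=1$, $D_j=d_j\Z$ and $R_j=c_j/d_j$.

Choose sets $E_j$ of coset representatives for $\Z^r/D_j$ with $0\in E_j$, and set
\[
X:=\{(j,\varepsilon):1\leq j\leq n,\ \varepsilon\in E_j\}.
\]
We say that the letter $(j,\varepsilon)$ has \emph{type} $j$. We write $X^k$ for the words of length $k$ and $X^*=\bigcup_{k\geq0}X^k$. If the letters of $\sigma\in X^k$ have types $j_1,\dots,j_k$, then
\[
R_\sigma:=R_{j_k}\cdots R_{j_1}\quad\text{and}\quad\ell(\sigma):=\ell_{j_1}+\dots+\ell_{j_k}.
\]
In the Baumslag-Solitar case we take $E_j=\{0,\dots,d_j-1\}$ and identify $(j,\varepsilon)$ with $b^\varepsilon a_j$, so that $X^*$ is the set of stems.

For $t\in\Z^r$ and $x=(j,\varepsilon)$, let $\varepsilon'\in E_j$ represent the coset of $t+\varepsilon$, and define $t\cdot x:=(j,\varepsilon')$ and $t|_x:=R_j(t+\varepsilon-\varepsilon')$. We extend these operations to words by $t\cdot\emptyset=\emptyset$, $t|_\emptyset=t$ and
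\[
t\cdot(x\sigma)=(t\cdot x)(t|_x\cdot\sigma),\qquad t|_{x\sigma}=(t|_x)|_\sigma.
\]

\begin{lemma}\label{action}
\begin{enumerate}
\item The map $(t,\sigma)\mapsto t\cdot\sigma$ is an action of $\Z^r$ on $X^*$ which preserves the sequence of types of a word, and $(t+u)|_\sigma=t|_{u\cdot\sigma}+u|_\sigma$.
\item\label{fixed} Suppose that the letters of $\sigma$ have types $j_1,\dots,j_k$. Then $t\cdot\sigma=\sigma$ if and only if $R_{j_{l-1}}\cdots R_{j_1}t\in D_{j_l}$ for $1\leq l\leq k$, and in that case $t|_\sigma=R_\sigma t$.
\end{enumerate}
\end{lemma}

\begin{proof}
On the letters of type $j$, the action is translation on $\Z^r/D_j$, and both parts follow at once from the formula for $t|_x$. The recursive definition then gives both parts by induction on the length of $\sigma$.
\end{proof}

Let $\TT$ be the universal $C^*$-algebra generated by a unitary representation $U$ of $\Z^r$ and isometries $V_1,\dots,V_n$ such that
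\begin{enumerate}
\item[(T1)] $U_tV_j=V_jU_{R_jt}$ for $t\in D_j$;
\item[(T2)] $V_j^*U_tV_{j'}=0$ unless $j=j'$ and $t\in D_j$.
\end{enumerate}
It has a dynamics $\alpha$ with $\alpha_s(U_t)=U_t$ and $\alpha_s(V_j)=e^{is\ell_j}V_j$. The isometries $S_{(j,\varepsilon)}:=U_\varepsilon V_j$ have mutually orthogonal ranges, and in the presence of (T1) this is equivalent to (T2). For $\sigma=x_1\cdots x_k$ we write $S_\sigma:=S_{x_1}\cdots S_{x_k}$ and $Q_\sigma:=S_\sigma S_\sigma^*$. Relation (T1) gives
\begin{equation}\label{pull}
U_tS_\sigma=S_{t\cdot\sigma}U_{t|_\sigma}.
\end{equation}
Hence $\TT_0:=\lsp\{S_\sigma U_tS_\tau^*:\sigma,\tau\in X^*,\ t\in\Z^r\}$ is a dense invariant $*$-subalgebra of analytic elements.

For the rest of this section we are in the Baumslag-Solitar case. For $t\in\N$ we have $t|_\rho\in\N$ and $b^t\rho=(t\cdot\rho)b^{t|_\rho}$, so the product in $P$ is
\begin{equation}\label{product}
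(\sigma b^t)(\rho b^u)=\sigma(t\cdot\rho)b^{t|_\rho+u}.
\end{equation}
The next lemma is well known (see, for example, \cite[\S3]{VY}).

\begin{lemma}\label{lcm}
Let $y=\sigma b^t$ and $z=\tau b^u$. If neither of $\sigma,\tau$ extends the other, then $yP\cap zP=\emptyset$. If $\tau$ extends $\sigma$, then $yP\cap zP=\tau b^kP$ for some $k\in\N$.
\end{lemma}

\begin{proof}
By \eqref{product}, the stem of every element of $yP$ extends $\sigma$, and this gives the first assertion. For the second, write $\tau=\sigma(t\cdot\rho)$. By \eqref{product} again, the elements of $yP$ whose stems extend $\tau$ are those of $y\rho P=\tau b^{t|_\rho}P$. So we can take $k=\max(t|_\rho,u)$.
\end{proof}

\begin{prop}\label{quotient}
There is an equivariant surjection $\Phi:C^*(P)\to\TT$ such that $\Phi(T_{\sigma b^t})=S_\sigma U_t$. For every $\beta\in\R$, the map $\psi\mapsto\psi\circ\Phi$ is an affine homeomorphism of the KMS$_\beta$ simplex of $(\TT,\alpha)$ onto that of $(C^*(P),\alpha)$.
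\end{prop}

\begin{proof}
The map $\sigma b^t\mapsto S_\sigma U_t$ is multiplicative by \eqref{pull} and \eqref{product}. The range projection of $S_\sigma U_t$ is $Q_\sigma$, so Lemma~\ref{lcm} gives \eqref{Nica}, and $\Phi$ exists. It vanishes on the ideal $I$ generated by the projection $e:=1-T_bT_b^*$. In $C^*(P)/I$ the image of $T_b$ is unitary, and the images of the $T_x$ for $x\in X$ have orthogonal ranges. Thus (T1) and (T2) hold there, and $\Phi$ induces an isomorphism of $C^*(P)/I$ onto $\TT$.

A KMS$_\beta$ state $\phi$ of $C^*(P)$ satisfies $\phi(T_bT_b^*)=\phi(T_b^*T_b)=1$, so $\phi(e)=0$. For analytic $Y$ and $Z$, the Cauchy-Schwarz inequality now gives $\phi(YeZ)=\phi(eZ\alpha_{i\beta}(Y))=0$. So $\phi$ vanishes on $I$, and the result follows.
\end{proof}

\section{A characterisation of KMS states}\label{sect:char}

For a state $\psi$ of $\TT$, we define $f_\psi\in\PD(\Z^r)$ by $f_\psi(t)=\psi(U_t)$. The following analogue of \cite[Proposition~5.1]{CaHR} shows in particular that a KMS$_\beta$ state $\psi$ is determined by $f_\psi$.

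\begin{prop}\label{char}
A state $\psi$ of $\TT$ is a KMS$_\beta$ state if and only if
\begin{equation}\label{KMS}
\psi(S_\sigma U_tS_\tau^*)=\delta_{\sigma,\tau}e^{-\beta\ell(\sigma)}f_\psi(t)\quad\text{for all $\sigma,\tau\in X^*$ and $t\in\Z^r$.}
\end{equation}
\end{prop}

\begin{proof}
Let $\psi$ be a KMS$_\beta$ state. Then $\psi(S_\sigma U_tS_\tau^*)=e^{-\beta\ell(\sigma)}\psi(U_tS_\tau^*S_\sigma)$. This vanishes unless one of $\sigma,\tau$ extends the other, and by invariance it vanishes unless $\ell(\sigma)=\ell(\tau)$. Since every $\ell_j$ is positive, the two conditions force $\sigma=\tau$, and we get \eqref{KMS}.

Now assume \eqref{KMS}, which clearly makes $\psi$ invariant. The elements $Y\in\TT_0$ with $\psi(YZ)=\psi(Z\alpha_{i\beta}(Y))$ for all $Z\in\TT_0$ form a subalgebra, so it is enough to treat $Y=U_u$, $S_x$ and $S_x^*$. Let $Z=S_\sigma U_tS_\tau^*$. Since
\[
U_uZU_u^*=S_{u\cdot\sigma}U_{u|_\sigma+t-u|_\tau}S_{u\cdot\tau}^*,
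\]
we have $\psi(U_uZU_u^*)=\psi(Z)$, which deals with $U_u$. Next we check that $\psi(S_xZ)=e^{-\beta\ell(x)}\psi(ZS_x)$. If $\tau$ is nonempty, both sides equal $\delta_{x\sigma,\tau}e^{-\beta\ell(x\sigma)}f_\psi(t)$. If $\tau$ is empty, then $S_xZ=S_{x\sigma}U_t$ and $ZS_x=S_{\sigma(t\cdot x)}U_{t|_x}$, and both sides vanish. The identity for $S_x^*$ follows by taking complex conjugates.
\end{proof}

For positive weights $w=(w_1,\dots,w_n)$, let $w(\sigma)$ be the product of the weights of the types of the letters in $\sigma$. We define an operator on $\ell^\infty(\Z^r)$ by
\[
(L_wf)(t):=\sum_{\{j\,:\,t\in D_j\}}d_jw_jf(R_jt).
\]
Lemma~\ref{action}\eqref{fixed} gives
\begin{equation}\label{powers}
(L_w^kf)(t)=\sum_{\{\sigma\in X^k\,:\,t\cdot\sigma=\sigma\}}w(\sigma)f(R_\sigma t).
\end{equation}
We write $L_\beta$ for $L_w$ when $w_j=e^{-\beta\ell_j}$. Its norm is $\kappa(\beta):=\sum_jd_je^{-\beta\ell_j}$. The function $\kappa$ is strictly decreasing, and $\beta_c$ is the solution of $\kappa(\beta_c)=1$.

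\begin{cor}\label{subinv}
If $\psi$ is a KMS$_\beta$ state of $(\TT,\alpha)$, then $f_\psi-L_\beta f_\psi$ is positive definite, and its value at $0$ is $1-\kappa(\beta)$. Hence $\beta\geq\beta_c$, and if $\beta=\beta_c$ then $L_\beta f_\psi=f_\psi$.
\end{cor}

\begin{proof}
Since $U_tQ_xU_t^*=Q_{t\cdot x}$, the projection $\Delta:=1-\sum_{x\in X}Q_x$ commutes with $U$, and so $t\mapsto\psi(U_t\Delta)$ is positive definite. Equations \eqref{pull} and \eqref{KMS} identify this function as $f_\psi-L_\beta f_\psi$. The last assertions hold because a positive-definite function is bounded in modulus by its value at $0$.
\end{proof}

\section{KMS states for large inverse temperatures}\label{sect:large}

The next result is covered by the general theorems of \cite{LN,NS}. We recall the construction behind it, which is that of \cite[\S6]{CaHR}, because it also produces the critical states.

\begin{prop}\label{large}
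Suppose that $\beta>\beta_c$. For each probability measure $\mu$ on $\T^r$ there is a KMS$_\beta$ state $\psi_{\beta,\mu}$ of $(\TT,\alpha)$ such that
\[
\psi_{\beta,\mu}(U_t)=(1-\kappa(\beta))\sum_{k=0}^\infty(L_\beta^k\hat\mu)(t),
\]
and $\mu\mapsto\psi_{\beta,\mu}$ is an affine homeomorphism onto the KMS$_\beta$ simplex.
\end{prop}

\begin{lemma}\label{Gibbs}
Suppose that $\kappa_w:=\sum_jd_jw_j<1$ and that $\mu$ is a probability measure on $\T^r$. Then there is a state $\psi$ of $\TT$ such that
\[
\psi(S_\sigma U_tS_\tau^*)=\delta_{\sigma,\tau}w(\sigma)(1-\kappa_w)\sum_{k=0}^\infty(L_w^k\hat\mu)(t).
\]
\end{lemma}

\begin{proof}
On $\ell^2(X^*)\otimes L^2(\T^r,\mu)$ we define
\[
\pi(U_t)(e_\rho\otimes\xi)=e_{t\cdot\rho}\otimes z^{t|_\rho}\xi\quad\text{and}\quad\pi(V_j)(e_\rho\otimes\xi)=e_{(j,0)\rho}\otimes\xi.
\]
The first formula gives a unitary representation by Lemma~\ref{action}. We have $t\cdot(j',0)=(j,0)$ exactly when $j=j'$ and $t\in D_j$, and then $t|_{(j,0)}=R_jt$. So (T1) and (T2) hold, and we get a representation $\pi$ of $\TT$ with $\pi(S_\sigma)(e_\rho\otimes\xi)=e_{\sigma\rho}\otimes\xi$. Since $\sum_{\rho\in X^*}w(\rho)=(1-\kappa_w)^{-1}$, there is a state
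\[
\psi(Y):=(1-\kappa_w)\sum_{\rho\in X^*}w(\rho)\big(\pi(Y)(e_\rho\otimes1)\,\big|\,e_\rho\otimes1\big).
\]
For $Y=S_\sigma U_tS_\tau^*$, the summand vanishes unless $\rho=\tau\eta=\sigma(t\cdot\eta)$ for some $\eta$. This forces $\sigma=\tau$ and $t\cdot\eta=\eta$, and the summand is then $w(\sigma)w(\eta)\hat\mu(R_\eta t)$. Now use \eqref{powers}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{large}]
Lemma~\ref{Gibbs} and Proposition~\ref{char} give the states $\psi_{\beta,\mu}$. By Corollary~\ref{subinv}, $\psi\mapsto(1-\kappa(\beta))^{-1}(1-L_\beta)f_\psi$ is a continuous affine map of the compact KMS$_\beta$ simplex into $\PD(\Z^r)$. Since $\sum_kL_\beta^k=(1-L_\beta)^{-1}$, it is inverse to $\hat\mu\mapsto\psi_{\beta,\mu}$.
\end{proof}

\begin{cor}\label{fixedpts}
The map $\psi\mapsto f_\psi$ is an affine homeomorphism of the KMS$_{\beta_c}$ simplex of $(\TT,\alpha)$ onto
\[
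\FF:=\{f\in\PD(\Z^r):L_{\beta_c}f=f\}.
\]
\end{cor}

\begin{proof}
After Proposition~\ref{char} and Corollary~\ref{subinv}, only surjectivity needs proof. Take $f\in\FF$ and $0<\lambda<1$, and apply Lemma~\ref{Gibbs} with $\hat\mu=f$ and $w_j=\lambda e^{-\beta_c\ell_j}$. Then $\kappa_w=\lambda$ and $L_wf=\lambda f$, so we get a state whose value at $S_\sigma U_tS_\tau^*$ is $\delta_{\sigma,\tau}\lambda^{|\sigma|}e^{-\beta_c\ell(\sigma)}f(t)$. As $\lambda\to1$ these states converge weak* to a state $\psi$ which has $f_\psi=f$ and satisfies \eqref{KMS} at $\beta_c$.
\end{proof}

\section{KMS states at the critical inverse temperature}\label{sect:crit}

From now on $w(\sigma):=e^{-\beta_c\ell(\sigma)}$ and $p_j:=d_je^{-\beta_c\ell_j}$. Let $\Omega$ be the space of infinite words in the alphabet $X$. We write $\omega[k]$ for the initial segment of $\omega\in\Omega$ of length $k$, and $\PP$ for the product probability measure which gives the cylinder $\sigma\Omega$ mass $w(\sigma)$. The types $j_1,j_2,\dots$ of the letters of $\omega$ are then independent, and each equals $j$ with probability $p_j$.

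We say that $v\in\Q^r$ \emph{passes the $k$th test} at $\omega$ if $R_{\omega[k-1]}v\in D_{j_k}$, and we set
\begin{align*}
h(v)&:=\PP(\text{$v$ passes every test}),\\
g(v)&:=\PP(\text{$v$ passes all but finitely many tests}).
\end{align*}
For $t\in\Z^r$, Lemma~\ref{action}\eqref{fixed} shows that $h(t)$ is the measure of the set of infinite words fixed by $t$. We write $\Gamma$ for the group generated by $R_1,\dots,R_n$.

In the Baumslag-Solitar case, we call a prime $q$ \emph{active} if $\ord_q(c_j/d_j)\neq0$ for some $j$, and we set
\[
\delta_q:=\sum_jp_j\ord_q(c_j/d_j),\qquad d:=\lcm(d_1,\dots,d_n),\qquad\Gamma_+:=\Gamma\cap\N.
\]
A measure on $\T$ is \emph{$\Gamma_+$-invariant} if it is invariant under $z\mapsto z^m$ for every $m\in\Gamma_+$.

\begin{thm}\label{main}
Consider the system $(C^*(P),\alpha)$ associated to positive integers $c_j,d_j$ and positive real numbers $\ell_j$.
\begin{enumerate}
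\item\label{mainone} Suppose that $\delta_q\leq0$ for some active prime $q$. Then there is exactly one KMS$_{\beta_c}$ state $\psi$, and $\psi(T_yT_z^*)=\delta_{y,z}e^{-\beta_c\ell(y)}$ for $y,z\in P$.
\item\label{mainmany} Suppose that $\delta_q>0$ for every active prime $q$. Then for each $\Gamma_+$-invariant probability measure $\nu$ on $\T$ there is a unique KMS$_{\beta_c}$ state $\psi_\nu$ such that, for $t\in\N$,
\[
\psi_\nu(T_{b^t})=\begin{cases}h(t)\displaystyle\int_\T z^{mt/d}\,d\nu(z)&\text{if $m\in\Gamma_+$ and $d$ divides $mt$}\\0&\text{if there is no such $m$.}\end{cases}
\]
The map $\nu\mapsto\psi_\nu$ is an affine homeomorphism onto the KMS$_{\beta_c}$ simplex. In particular, there is more than one KMS$_{\beta_c}$ state.
\end{enumerate}
\end{thm}

We will deduce this from a theorem which holds in every rank. We extend functions on subgroups of $\Q^r$ by zero, and consider the operators on $\ell^\infty(\Q^r)$ given by
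\[
(\Pi F)(v):=\sum_jp_jF(R_jv)\quad\text{and}\quad(LF)(v):=\sum_jp_j1_{D_j}(v)F(R_jv).
\]

\begin{thm}\label{general}
\begin{enumerate}
\item\label{gena} For every KMS$_{\beta_c}$ state $\psi$ of $(\TT,\alpha)$, the sequence $\Pi^kf_\psi$ converges pointwise, and $\psi\mapsto\lim_k\Pi^kf_\psi$ is an affine homeomorphism of the KMS$_{\beta_c}$ simplex onto
\[
\GG:=\{F\in\PD(\Q^r):\Pi F=F\text{ and }|F|\leq g\}.
\]
\item\label{genb} Suppose that the matrices $R_j$ commute. Then $g$ is the indicator function of a $\Gamma$-invariant subgroup $A$ of $\Q^r$. For each $\Gamma$-invariant probability measure $\nu$ on $\widehat A$ there is a KMS$_{\beta_c}$ state $\psi_\nu$ such that
\[
\psi_\nu(U_t)=\begin{cases}h(t)\hat\nu(t)&\text{if $t\in A$}\\0&\text{otherwise,}\end{cases}
\]
and $\Pi^kf_{\psi_\nu}\to\hat\nu$ pointwise. The map $\nu\mapsto\psi_\nu$ is an affine homeomorphism onto the KMS$_{\beta_c}$ simplex.
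\end{enumerate}
\end{thm}

The hypothesis in part~\eqref{genb} is automatic if $r=1$ or $n=1$. For the proof we need to know how $L$ and $\Pi$ act on $g$ and $h$. All the limits below are pointwise.

\begin{lemma}\label{gh}
We have $L^k1\to h$, $L^kg\to h$ and $\Pi^kh\to g$. Moreover, $Lh=h$ and $\Pi g=g$.
\end{lemma}

\begin{proof}
The number $(L^k1)(v)$ is the probability that $v$ passes the first $k$ tests, and $(\Pi^kh)(v)$ is the probability that $v$ passes every test after the $k$th. So $L^k1\to h$ and $\Pi^kh\to g$. Since $L$ and $\Pi$ are given by finite sums, it follows that $Lh=h$ and $\Pi g=g$. Finally, $h\leq g\leq1$ gives $h\leq L^kg\leq L^k1$, and hence $L^kg\to h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}\,\eqref{gena}]
Each function $LF$ vanishes off $\Z^r$, and its restriction to $\Z^r$ is $L_{\beta_c}(F|_{\Z^r})$. Thus $\FF=\{f\in\PD(\Q^r):Lf=f\}$, and by Corollary~\ref{fixedpts} we have to compare $\FF$ with $\GG$. Both $L$ and $\Pi$ map $\PD(\Q^r)$ into itself. The operators $L$, $\Pi$ and $\Pi-L$ have nonnegative coefficients, so each of them, say $K$, satisfies $|KF|\leq KF'$ whenever $|F|\leq F'$.

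Take $f\in\FF$. Then $|f|=|L^kf|\leq L^k1$ for all $k$, so $|f|\leq h$. Hence
\[
|\Pi f-f|=|(\Pi-L)f|\leq(\Pi-L)h=\Pi h-h,
\]
and so $|\Pi^{k+1}f-\Pi^kf|\leq\Pi^{k+1}h-\Pi^kh$. The right-hand sides telescope. Therefore $\Pi^kf$ converges to a function $f^\sharp$, and
\begin{equation}\label{rate}
|f^\sharp-\Pi^kf|\leq g-\Pi^kh\quad\text{for $k\geq0$.}
\end{equation}
The function $f^\sharp$ belongs to $\PD(\Q^r)$, is fixed by $\Pi$, and satisfies $|f^\sharp|\leq\lim_k\Pi^kh=g$. So $f^\sharp\in\GG$. The bound in \eqref{rate} does not depend on $f$, and hence the affine map $f\mapsto f^\sharp$ is continuous.

Now take $F\in\GG$. Then
\[
|F-LF|=|(\Pi-L)F|\leq(\Pi-L)g=g-Lg,
\]
and so $|L^kF-L^{k+1}F|\leq L^kg-L^{k+1}g$. Therefore $L^kF$ converges to a function $F^\flat\in\FF$, and $|F-F^\flat|\leq g-h$.

Suppose that $f\in\FF$ and $F\in\GG$ satisfy $|F-f|\leq g-h$. Applying $L^k$ and $\Pi^k$ gives
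\[
|L^kF-f|\leq L^kg-h\to0\quad\text{and}\quad|F-\Pi^kf|\leq g-\Pi^kh\to0,
\]
so $f=F^\flat$ and $F=f^\sharp$. This applies to every pair $(F^\flat,F)$, and by \eqref{rate} with $k=0$ to every pair $(f,f^\sharp)$. Thus the two maps are mutually inverse. Since $\FF$ is compact, they are homeomorphisms.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}\,\eqref{genb}]
Suppose that $F$ is bounded and $\Pi F=F$. Because the $R_j$ commute, we can apply (RW1) to the functions $k\mapsto F(R_1^{k_1}\cdots R_n^{k_n}v)$, and deduce that $F$ is $\Gamma$-invariant. In particular $g$ is $\Gamma$-invariant.

Consider the event that $v$ passes all but finitely many tests. Its conditional probability given the cylinder $\sigma\Omega$ is $g(R_\sigma v)=g(v)$. So the event is independent of every cylinder, hence of itself, and $g(v)$ is $0$ or $1$. For each $\omega$, the vectors which pass all but finitely many tests form a subgroup. Thus $A:=\{v:g(v)=1\}$ is a $\Gamma$-invariant subgroup and $g=1_A$.

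It follows that $\GG$ consists of the $\Gamma$-invariant functions in $\PD(A)$, and these are the transforms $\hat\nu$ of the $\Gamma$-invariant probability measures on $\widehat A$. Invariance gives $L^k\hat\nu=\hat\nu\,L^k1$, so $\hat\nu^\flat=h\hat\nu$. The result now follows from the proof of part~\eqref{gena}.
\end{proof}

To get Theorem~\ref{main} we have to compute $A$.

\begin{lemma}\label{computeA}
In the Baumslag-Solitar case, let $N$ be the product of the active primes. Then $A=d\,\Z[1/N]$ if $\delta_q>0$ for every active prime $q$, and $A=\{0\}$ otherwise.
\end{lemma}

\begin{proof}
For each active $q$, the sequence $\ord_q(R_{\omega[k]})$ is a random walk to which (RW2) applies with $\delta=\delta_q$. If $\delta_q\leq0$ and $v\neq0$, then almost surely $R_{\omega[k]}v\notin\Z$ for infinitely many $k$, and so $v\notin A$.

Suppose that all the drifts are positive. Then almost surely $\ord_q(R_{\omega[k]})\to\infty$ for each of the finitely many active primes, while $\ord_q(R_{\omega[k]})=0$ for the other primes. So for large $k$, a given $v$ passes the $k$th test if and only if $\ord_q(v)\geq\ord_q(d_{j_k})$ for every inactive $q$. Almost surely every type occurs infinitely often. Hence $v\in A$ if and only if $\ord_q(v)\geq\ord_q(d)$ for every inactive $q$, which says that $v\in d\,\Z[1/N]$.
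\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{quotient} we may work in $\TT$. In case~\eqref{mainone} we have $A=\{0\}$. So Theorem~\ref{general} gives a unique state, which vanishes on $U_t$ for $t\neq0$, and the formula follows from \eqref{KMS}.

In case~\eqref{mainmany} we have $A=d\,\Z[1/N]$. The proof of Lemma~\ref{computeA} shows that some product $m_0=R_{\omega[k]}$ has positive order at every active prime. Then $m_0\in\Gamma_+$ and $N$ divides $m_0$. Every $\gamma\in\Gamma$ satisfies $m_0^k\gamma\in\Gamma_+$ for large $k$, so $\Gamma_+$ generates $\Gamma$. The prime factors of elements of $\Gamma_+$ are all active, and hence
\[
A=\{v\in\Q:mv\in d\Z\text{ for some }m\in\Gamma_+\}.
\]

A $\Gamma$-invariant function $F\in\PD(A)$ determines a $\Gamma_+$-invariant probability measure $\nu$ on $\T$ by $\hat\nu(k)=F(dk)$. Conversely, given such a measure $\nu$, set $F(v):=\hat\nu(mv/d)$ for any $m\in\Gamma_+$ with $mv\in d\Z$. If $m'$ is another choice, then $\hat\nu(mv/d)=\hat\nu(mm'v/d)=\hat\nu(m'v/d)$, so $F$ is well defined. It is positive definite because one $m$ serves for any finite subset of $A$. It is invariant under $\Gamma_+$, and hence under $\Gamma$. These two constructions are affine, continuous and mutually inverse, so the parametrisation follows from Theorem~\ref{general}\eqref{genb}. Haar measure and the point mass at $1$ give two different states.
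\end{proof}

We now return to the system of \cite{CaHR}. Recall that, up to affine homeomorphism, there is only one metrisable Choquet simplex which has more than one point and whose extreme points are dense \cite{LOS}. It is called the \emph{Poulsen simplex}.

\begin{cor}\label{BS}
Suppose that $n=1$, $\ell_1=1$ and $(c_1,d_1)=(md,d)$ for some integer $m\geq1$. Then the KMS$_{\ln d}$ states of $(C^*(P),\alpha)$ are parametrised by the probability measures $\nu$ on $\T$ which are invariant under $z\mapsto z^m$, through
\[
\psi_\nu(T_{b^t})=\begin{cases}\int_\T z^{t/d}\,d\nu(z)&\text{if $d$ divides $t$}\\0&\text{otherwise.}\end{cases}
\]
If $m\geq2$, then the KMS$_{\ln d}$ simplex is the Poulsen simplex.
\end{cor}

\begin{proof}
The active primes are the prime factors of $m$, and their drifts are positive. We have $\Gamma_+=\{m^k:k\in\N\}$ and $h=1_{d\Z}$, so Theorem~\ref{main}\eqref{mainmany} gives the parametrisation. For $m\geq2$, the ergodic measures carried by periodic orbits of $z\mapsto z^m$ are dense in the simplex of invariant measures \cite{Si}.
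\end{proof}

\begin{rmk}
The state of \cite[Proposition~7.1]{CaHR} corresponds to Haar measure. The last state constructed in \cite[Example~7.3]{CaHR} corresponds to the point mass at $1$. (Its value at $T_{b^t}$ is $1$ whenever $d$ divides $t$; the further condition that $c/d$ divides $t$, which appears in the arXiv version, should be omitted.)
\end{rmk}

The drift criterion for uniqueness also has a version in higher rank.

\begin{cor}\label{eigen}
Suppose that the matrices $R_j$ commute. Then $(\TT,\alpha)$ has more than one KMS$_{\beta_c}$ state if and only if the $R_j$ have a common eigenvector in $\C^r$ whose eigenvalues $\lambda_j$ have the following property: for every finite prime $\mathfrak q$ of $\Q(\lambda_1,\dots,\lambda_n)$, either $\ord_{\mathfrak q}\lambda_j=0$ for all $j$, or $\sum_jp_j\ord_{\mathfrak q}\lambda_j>0$.
\end{cor}

\begin{proof}
Haar measure on $\widehat A$ and the point mass at the trivial character are both invariant, so uniqueness fails exactly when $A\neq\{0\}$. The rational span of $A$ is $\Gamma$-invariant, and each of its elements has a positive integer multiple in $A$. So $A\neq\{0\}$ if and only if $A\cap V\neq\{0\}$ for some minimal nonzero invariant subspace $V$ of $\Q^r$.

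Such a subspace $V$ is a simple module over the commutative algebra $\Q[R_1,\dots,R_n]$. We can therefore identify it with a number field $K=\Q(\lambda_1,\dots,\lambda_n)\subset\C$ on which $R_j$ acts as multiplication by $\lambda_j$, and then $V\otimes\C$ contains a common eigenvector with eigenvalues $\lambda_j$. Every tuple of joint eigenvalues arises in this way. Indeed, the corresponding maximal ideal annihilates a nonzero complex vector, hence a nonzero rational vector, and that vector generates a simple module.

The lattices $D_j\cap V$ are commensurable with the ring of integers $\OO_K$. If the stated property holds, then by (RW2) the products $\lambda_{j_k}\cdots\lambda_{j_1}$ almost surely lie in $\OO_K$ for all large $k$. Then $A\cap V$ contains every positive integer $N\in K$ with $N\OO_K\subset\bigcap_jD_j$. If the property fails at $\mathfrak q$, then the orders of these products at $\mathfrak q$ are almost surely unbounded below, and $A\cap V=\{0\}$.
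\end{proof}

For $n=1$, this says that uniqueness fails exactly when some eigenvalue of $R_1$ is an algebraic integer. That cannot happen when $R_1^{-1}$ is an integer dilation matrix, in agreement with the uniqueness theorem of \cite{LRR}.

\begin{ex}
Take $n=2$, $(c_1,d_1)=(2,1)$ and $(c_2,d_2)=(1,2)$. The only active prime is $2$, with drift $p_1-p_2=2e^{-\beta_c\ell_1}-1$, and $\Gamma_+$ consists of the powers of $2$. The drift is positive if and only if $\kappa(\ell_1^{-1}\ln2)<1$, that is, if and only if $\ell_2>2\ell_1$. So on this one algebra, the critical simplex is a point for $\ell_2\leq2\ell_1$ and is the Poulsen simplex for $\ell_2>2\ell_1$.
\end{ex}

\begin{ex}
Take $n=2$, $(c_1,d_1)=(8,1)$, $(c_2,d_2)=(1,2)$ and $\ell_1=\ell_2=1$. Then $X$ has three letters, $\beta_c=\ln3$, and $\PP$ is the uniform measure. The drift at $2$ is $3\cdot\frac13-\frac23>0$, so the critical simplex is again the Poulsen simplex.

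Fix a nonzero integer $t$. Any word can be extended by letters of type $2$ until $t$ fails a test, so the fixed-point set of $t$ in $\Omega$ has empty interior. In particular, the self-similar action of $\Z$ on $X^*$ is faithful. The walk $\ord_2(R_{\omega[k]}t)$ has steps $3$ and $-1$, and $t$ fails a test exactly when the walk reaches $-1$. The probability $\varrho$ that the walk ever drops below its starting point is less than $1$ and satisfies $\varrho=\frac23+\frac13\varrho^4$. So the fixed-point set has measure
\[
h(t)=1-\varrho^{1+\ord_2(t)}>0,\quad\text{where $\varrho^3+\varrho^2+\varrho=2$.}
\]
This is the behaviour whose possibility is raised in \cite[\S1]{BLRS}. It does not occur for faithful actions which are contracting or finite-state (see \cite{LRRW,Y,MS}).
\end{ex}

\begin{ex}
For $n=2$, $(c_1,d_1)=(2,1)$ and $(c_2,d_2)=(3,1)$, and for any energies, the critical states correspond to the measures on $\T$ which are invariant under both $z\mapsto z^2$ and $z\mapsto z^3$. So listing the extreme points of the simplex in Theorem~\ref{main} includes Furstenberg's $\times2,\times3$ problem, on which we have nothing new to say. Other links between that problem and semigroup $C^*$-algebras are discussed in \cite{LW,VY}.
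\end{ex}

\section{Factor types}\label{sect:types}

In this section we assume that the $R_j$ commute and that $|X|\geq2$, so that $\beta_c>0$.

\begin{thm}\label{flow}
Let $\nu$ be a $\Gamma$-invariant probability measure on $\widehat A$, and let $M$ be the von Neumann algebra generated by the GNS representation of $\psi_\nu$. Give $\widehat A\times\R$ the product of $\nu$ and Lebesgue measure, and define
\[
\Theta_j(\chi,\xi):=(\chi\circ R_j,\ \xi-\beta_c\ell_j).
\]
Then the flow of weights of $M$ is isomorphic to the action $(\theta_u\varphi)(\chi,\xi)=\varphi(\chi,\xi-u)$ on
\[
\{\varphi\in L^\infty(\widehat A\times\R):\varphi\circ\Theta_j=\varphi\text{ for }1\leq j\leq n\}.
\]
\end{thm}

As in the classical computation for group measure space algebras, we will find the centre of $\widetilde M$ inside a maximal abelian subalgebra. The main point is to construct that subalgebra.

We write $\psi$ for the faithful normal extension of $\psi_\nu$ to $M$, and keep the names $U_t$, $S_\sigma$ and $Q_\sigma$ for their images in $M$. Since $\psi(\sum_xQ_x)=1$, we have $\sum_xQ_x=1$ in $M$. The projections $Q_\sigma$ therefore generate a von Neumann algebra $\DD\cong L^\infty(\Omega,\PP)$, with $Q_\sigma$ corresponding to the cylinder $\sigma\Omega$. We set $U_v:=0$ for $v\in\Q^r\setminus\Z^r$, and define contractions
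\[
W_{v,k}:=\sum_{\sigma\in X^k}S_\sigma U_{R_\sigma v}S_\sigma^*\quad\text{for $v\in A$ and $k\in\N$.}
\]

\begin{lemma}\label{W}
The strong limits $W_v:=\lim_kW_{v,k}$ exist and form a unitary representation of $A$. Each $W_v$ is fixed by the modular group, commutes with $\DD$ and with every $U_t$, and satisfies
\begin{equation}\label{WS}
W_vS_x=S_xW_{R_jv}\quad\text{for every letter $x$ of type $j$.}
\end{equation}
The von Neumann algebra $B$ generated by $\DD$ and the $W_v$ is isomorphic to $L^\infty(\Omega\times\widehat A,\PP\times\nu)$, with $Q_\sigma W_v$ corresponding to $(\omega,\chi)\mapsto1_{\sigma\Omega}(\omega)\chi(v)$.
\end{lemma}

\begin{proof}
Let $N_{v,k}\in\DD$ be the projection given by the event that $v$ passes every test after the $k$th. Since $v\in A$, these projections increase to $1$. If $\sigma\in X^k$, $x$ has type $j$ and $R_\sigma v\in D_j$, then \eqref{pull} gives
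\[
W_{v,k}Q_{\sigma x}=S_\sigma U_{R_\sigma v}S_xS_{\sigma x}^*=S_{\sigma x}U_{R_{\sigma x}v}S_{\sigma x}^*=W_{v,k+1}Q_{\sigma x}.
\]
Hence $W_{v,l}N_{v,k}=W_{v,k}N_{v,k}$ for $l\geq k$, and the strong limit exists.

The operators $W_{u,k}W_{v,k}$ and $W_{u+v,k}$ agree on the range of $Q_\sigma$ whenever $\sigma\in X^k$ and $R_\sigma u,R_\sigma v\in\Z^r$. So they agree on the range of $N_{u,k}N_{v,k}$, and in the limit $W_uW_v=W_{u+v}$. Since $W_0=1$ and the $W_v$ are contractions, they are unitary.

The operator $W_{v,k}$ is fixed by the modular group and commutes with $Q_\sigma$ for $|\sigma|\leq k$. Conjugation by $U_t$ permutes its summands, because $R_{t\cdot\sigma}=R_\sigma$. We also have $W_{v,k+1}S_x=S_xW_{R_jv,k}$. Taking limits gives the stated properties of $W_v$.

We now have a homomorphism of $C(\Omega\times\widehat A)$ into $M$ whose range generates $B$. By \eqref{KMS} and Theorem~\ref{general}\eqref{genb},
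\[
\psi(Q_\sigma W_v)=\lim_kw(\sigma)(\Pi^kf_\psi)(R_\sigma v)=w(\sigma)\hat\nu(R_\sigma v)=w(\sigma)\hat\nu(v).
\]
So $\psi$ pulls back to the measure $\PP\times\nu$. Since $\psi$ is faithful and normal, the homomorphism extends to the required isomorphism.
\end{proof}

\begin{lemma}\label{masa}
We have $\DD'\cap M=B$.
\end{lemma}

\begin{proof}
The inclusion $B\subset\DD'\cap M$ is clear. Write $\|Y\|_2:=\psi(Y^*Y)^{1/2}$ and $\mathcal E_k(Y):=\sum_{\rho\in X^k}Q_\rho YQ_\rho$. The $Q_\rho$ are fixed by the modular group, so $\mathcal E_k$ is a $\psi$-preserving conditional expectation, and it is contractive for $\|\cdot\|_2$. We claim that for $Y=S_\sigma U_tS_\tau^*$ the sequence $\mathcal E_k(Y)$ converges in $\|\cdot\|_2$ to an element of $B$.

Let $k\geq\max(|\sigma|,|\tau|)$ and $\rho\in X^k$. Then $YQ_\rho=0$ unless $\rho=\tau\eta$ for some $\eta$, in which case
\[
YQ_\rho=S_{\sigma(t\cdot\eta)}U_{t|_\eta}S_\rho^*.
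\]
Suppose first that $|\sigma|>|\tau|$ and $Q_\rho YQ_\rho\neq0$. Then $\rho=\tau\eta$ is an initial segment of $\sigma(t\cdot\eta)$. So $\rho$ begins with $\sigma$, and for $l>|\sigma|$ the $l$th letter of $\rho$ is determined by its first $l-|\sigma|+|\tau|<l$ letters. Thus there is at most one such $\rho$. Taking adjoints shows that the same is true when $|\sigma|<|\tau|$. In both cases $\|\mathcal E_k(Y)\|_2^2\leq\max_{\rho\in X^k}w(\rho)$, which tends to $0$ because $|X|\geq2$. If $|\sigma|=|\tau|$ and $\sigma\neq\tau$, then $\mathcal E_k(Y)=0$.

This leaves $\sigma=\tau$. Then
\[
\mathcal E_k(Y)=\sum_\eta S_{\sigma\eta}U_{R_\eta t}S_{\sigma\eta}^*,
\]
where the sum is over the words $\eta\in X^{k-|\sigma|}$ fixed by $t$. The corresponding sums $G_k:=\sum_\eta Q_{\sigma\eta}$ are decreasing projections in $\DD$, and $\|\mathcal E_k(Y)\|_2^2=\psi(G_k)\to w(\sigma)h(t)$. If $t\notin A$, this limit is $0$ because $h\leq g$. If $t\in A$, then $v:=R_\sigma^{-1}t$ lies in $A$, and $\mathcal E_k(Y)=W_{v,k}G_k$ converges strongly to an element of $B$. This proves the claim.

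Now take $Y\in\DD'\cap M$. For $Y'$ in the image of $\TT_0$ we have
\[
\|Y-\mathcal E_k(Y')\|_2=\|\mathcal E_k(Y-Y')\|_2\leq\|Y-Y'\|_2.
\]
Such $Y'$ are $\|\cdot\|_2$-dense in $M$, so the claim implies that $Y$ is a $\|\cdot\|_2$-limit of elements of $B$. The modular group fixes $B$, so by Takesaki's theorem \cite[Theorem~IX.4.2]{Ta} there is a $\psi$-preserving conditional expectation of $M$ onto $B$. It is contractive for $\|\cdot\|_2$, so it fixes $Y$, and $Y\in B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{flow}]
Realise $\widetilde M$ in $M\mathbin{\overline\otimes}B(L^2(\R))$ in the usual way. The unitaries $\lambda_s$ generate $1\otimes C$, where $C$ is the maximal abelian algebra generated by the translations. Since $B$ is fixed by the modular group, its copy in $\widetilde M$ is $B\otimes1$. By Lemma~\ref{masa}, the centre of $\widetilde M$ is contained in
\[
(B\mathbin{\overline\otimes}C)'\cap\big(M\mathbin{\overline\otimes}B(L^2(\R))\big)=(B'\cap M)\mathbin{\overline\otimes}C'=B\mathbin{\overline\otimes}C\subset\widetilde M.
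\]
We identify $B\mathbin{\overline\otimes}C$ with $L^\infty(\Omega\times\widehat A\times\R)$ so that $\lambda_s$ is the function $e^{is\xi}$. The dual action $\theta_u$ then replaces $\xi$ by $\xi-u$.

Write $y=(\chi,\xi)$. For $\varphi\in B\mathbin{\overline\otimes}C$ and a letter $x$ of type $j$, set $\varphi_x(\omega,y):=\varphi(x\omega,\Theta_jy)$. The map $\varphi\mapsto\varphi_x$ is a normal homomorphism, and we claim that
\begin{equation}\label{intertwine}
\varphi S_x=S_x\varphi_x.
\end{equation}
For $\varphi=Q_\sigma$ this follows from the Cuntz relations, and for $\varphi=W_v$ it is \eqref{WS}. For $\varphi=\lambda_s$ it holds because $\lambda_sS_x\lambda_s^*=e^{-is\beta_c\ell_j}S_x$. These elements generate a $\sigma$-weakly dense algebra, so \eqref{intertwine} holds for all $\varphi$.

Suppose that $\varphi$ is central. Then $\varphi_x=\varphi$ for every $x$. Set $\varphi_0(y):=\int\varphi(\omega,y)\,d\PP(\omega)$, and write $\Theta_\sigma$ for the product of the $\Theta_j$ over the types of the letters of $\sigma$. Iterating $\varphi_x=\varphi$ gives $\varphi(\sigma\omega,y)=\varphi(\omega,\Theta_\sigma^{-1}y)$ almost everywhere, and hence
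\begin{equation}\label{cyl}
\int_{\sigma\Omega}\varphi(\omega,y)\,d\PP(\omega)=w(\sigma)\varphi_0(\Theta_\sigma^{-1}y)\quad\text{for almost all $y$.}
\end{equation}
Summing over $\sigma\in X$ gives $\varphi_0=\sum_jp_j\,\varphi_0\circ\Theta_j^{-1}$ almost everywhere. The $\Theta_j$ commute and preserve the measure, so for almost every $y$ we can apply (RW1) to $k\mapsto\varphi_0(\Theta_1^{-k_1}\cdots\Theta_n^{-k_n}y)$. Thus $\varphi_0$ is invariant under every $\Theta_j$. Now \eqref{cyl} says that, for almost every $y$, the function $\varphi(\cdot,y)$ has average $\varphi_0(y)$ over every cylinder. So $\varphi=\varphi_0$.

Conversely, suppose that $\varphi$ depends only on $y$ and is invariant under every $\Theta_j$. Applying \eqref{intertwine} to $\varphi$ and $\varphi^*$ shows that $\varphi$ commutes with every $S_x$ and $S_x^*$. It lies in the von Neumann algebra generated by the $W_v$ and the $\lambda_s$, so it also commutes with every $U_t$ and $\lambda_s$. Hence $\varphi$ is central.
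\end{proof}

When the critical state is unique, we have $A=\{0\}$, and the flow is translation on the quotient of $\R$ by the closure of $\sum_j\beta_c\ell_j\Z$. So the state has type III$_\lambda$ if that closure is $(\ln\lambda)\Z$ with $0<\lambda<1$, and type III$_1$ if it is $\R$. For the system of \cite{CaHR} we can give the type of every extremal critical state.

\begin{cor}\label{types}
Suppose that $n=1$, $\ell_1=1$ and $(c_1,d_1)=(c,d)$ with $d\geq2$.
\begin{enumerate}
\item\label{ta} If $d$ does not divide $c$, then the unique KMS$_{\ln d}$ state has type III$_{1/d}$.
\item\label{tb} Suppose that $c=md$. The extremal KMS$_{\ln d}$ states are the $\psi_\nu$ for which $\nu$ is ergodic for $z\mapsto z^m$. The flow of weights of $\psi_\nu$ is the suspension, under the constant ceiling $\ln d$, of the natural extension of $(\T,\nu,z\mapsto z^m)$. An extremal state $\psi_\nu$ has type III$_{d^{-k}}$ if $\nu$ is carried by a periodic orbit of length $k$, and has type III$_0$ otherwise.
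\item\label{tc} If $c=md$ with $m\geq2$, then the extremal KMS$_{\ln d}$ states generate a continuum of pairwise non-isomorphic factors of type III$_0$. The factor associated to Haar measure determines the pair $(c,d)$ among all pairs of this form.
\end{enumerate}
\end{cor}

\begin{proof}
If $d$ does not divide $c$, then some drift is negative and $A=\{0\}$, which gives \eqref{ta}.

If $c=md$, then $A=d\,\Z[1/m]$. The map $\chi\mapsto(\chi(dm^{-k}))_{k\geq0}$ identifies $(\widehat A,\chi\mapsto\chi\circ R_1)$ with the inverse limit of $(\T,z\mapsto z^m)$. It carries the measure on $\widehat A$ associated to $\nu$ in the proof of Theorem~\ref{main} to the natural extension of $\nu$. So the flow in Theorem~\ref{flow} is the stated suspension. The description of the extremal states follows from Corollary~\ref{BS}. An ergodic measure is either carried by a periodic orbit or has no atoms. In the first case the flow has least period $k\ln d$, where $k$ is the length of the orbit. In the second case every orbit of the flow is null. This gives \eqref{tb}.

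For \eqref{tc}, let $\nu$ be a measure for which the base-$m$ digits are independent and identically distributed, with every digit having positive probability. Its natural extension is a Bernoulli shift, whose entropy $H$ can be any number in $(0,\ln m]$; Haar measure gives $H=\ln m$. The suspension flow is ergodic and preserves a probability measure. That measure is the only invariant probability measure in its class, so any isomorphism between two such flows is measure preserving. Because Bernoulli shifts are weakly mixing, the eigenvalues of the flow form the group $(2\pi/\ln d)\Z$, and so the flow determines $d$. Its time-$(\ln d)$ map is the product of the shift and the identity on an interval, and has entropy $H$. Thus the factor determines both $d$ and $H$, and both assertions follow.
\end{proof}

\end{document}
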